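\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\fas}{\textsc{Feedback Arc Set}\xspace}
\newcommand{\chain}{\textsc{Bipartite Chain Editing}\xspace}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{A PTAS for Feedback Arc Set in Bipartite and Multipartite Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time approximation scheme (PTAS) for \fas in multipartite tournaments with any number of parts.
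No ratio below $4$ was known before, even for two parts.
The result extends the PTAS of Kenyon-Mathieu and Schudy for tournaments, and it yields a PTAS for \chain.
Starting from an arbitrary ordering $\sigma$ of the vertices, we prove two statements.
\begin{enumerate}
\item The vertices fall into classes of near-twins, each class with a power-of-two scale, such that an optimal ordering moves every vertex past a number of neighbors that is at most linear in its scale. The scales larger than $1$ sum to $\mathcal O(\cost(\sigma))$.
\item One can compute $n^{\operatorname{poly}(1/\e)}$ vertex sets among which some chain describes an ordering of cost at most $\opt+\e\cost(\sigma)$.
\end{enumerate}
The proof adapts the scales, cells and constant-size samples that DeHaan and Lee used for maximization problems on interval graphs.
It also covers weights with probability constraints and semicomplete multipartite digraphs.
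\end{abstract}

\section{Introduction}

In \fas, the input is a directed graph on a set $V$ of $n$ vertices.
Write $w(u,v)=1$ if $u\to v$ is an arc and $w(u,v)=0$ otherwise.
We seek a linear ordering $\tau$ of $V$ with as few backward arcs as possible, that is, one that minimizes
\[
\cost(\tau):=\sum_{u\text{ before }v\text{ in }\tau} w(v,u).
\]
Let $\opt$ be the minimum cost.
A \emph{$c$-approximation} returns an ordering of cost at most $c\opt$, and a \emph{polynomial-time approximation scheme} (PTAS) provides a polynomial-time $(1+\e)$-approximation for each fixed $\e>0$.
The problem models ranking from inconsistent comparisons.
When every pair has been compared, it has a PTAS \cite{KMS07}.
We show that it still has one when the items come in groups and only items from different groups are compared.

\paragraph{Multipartite tournaments.}
A digraph is a \emph{multipartite tournament} if $V$ has a partition $V_1,\dots,V_p$ with no arc inside a part and exactly one arc between any two vertices in different parts.
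Tournaments are the case $p=n$, and \emph{bipartite tournaments} are the case $p=2$.
The latter arise when two kinds of objects are ranked against each other, such as students and the questions that they solve or fail.

\paragraph{Chain editing.}
A bipartite graph with sides $X$ and $Y$ is a \emph{chain graph} if the neighborhoods of the vertices of $X$ are nested.
In \chain, we are given a bipartite graph and its sides, and must turn it into a chain graph on the same sides with the fewest edge insertions and deletions.
In matrix terms, we want the nearest $0/1$ matrix whose ones form a staircase after the rows and columns are permuted.
This is the problem of fitting a Guttman scale \cite{Gut44}, and it has also been studied as a ranking rule \cite{SB21}.

\paragraph{Our results.}
We obtain approximation schemes for both problems.

\begin{theorem}\label{thm:main}
For $0<\e\le 1/2$, \fas in multipartite tournaments has a deterministic $(1+\e)$-approximation that runs in time $n^{\mathcal O(\e^{-5}\log\e^{-1})}$. The number of parts is unrestricted.
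\end{theorem}

\begin{corollary}\label{cor:chain}
\chain has a deterministic PTAS.
\end{corollary}

For the corollary, direct the edges from $X$ to $Y$ and the non-edges from $Y$ to $X$.
The chain graphs are exactly the graphs $\{xy : x\in X \text{ is before } y\in Y\text{ in }\tau\}$ for orderings $\tau$, and reaching such a graph takes $\cost(\tau)$ edits.

We derive Theorem~\ref{thm:main} from a structural statement.
Given an ordering $\sigma$, a chain $\varnothing=F_0\subseteq F_1\subseteq\dots\subseteq F_\ell=V$ \emph{describes} the ordering that lists $F_1\setminus F_0$, then $F_2\setminus F_1$, and so on, each in the order of $\sigma$.

\begin{theorem}\label{thm:structural}
Given a multipartite tournament, an ordering $\sigma$ and $0<\eta\le 1/2$, one can compute in time $n^{\mathcal O(\eta^{-5}\log\eta^{-1})}$ a family $\mathcal F$ of subsets of $V$ such that some chain in $\mathcal F$ describes an ordering of cost at most $\opt+\eta\cost(\sigma)$.
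\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:structural}]
For $F\subsetneq F'$ in $\mathcal F$, draw an arc from $F$ to $F'$ whose length is $\sum_{u\in F,\,v\in F'\setminus F}w(v,u)$ plus the cost of $\sigma$ restricted to $F'\setminus F$.
The length of a path from $\varnothing$ to $V$ is the cost of the ordering that it describes.
So a shortest path gives an ordering of cost at most $\opt+\eta\cost(\sigma)$.

Set $\eta=\e/3$, start from any ordering, and repeat this step.
After $j$ rounds the cost is at most $\opt/(1-\eta)+\eta^jn^2$, and so after $\mathcal O(\log n)$ rounds it is at most $(1+2\eta)\opt+\eta$.
If $\opt\ge1$, this is at most $(1+\e)\opt$.
If $\opt=0$, the cost is an integer below $1$ and is therefore $0$.
\end{proof}

\subsection{Related Prior Work}

\paragraph{General digraphs.}
\fas has an $\mathcal O(\log n\log\log n)$-approximation \cite{Sey95,ENSS98}.
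Every constant ratio is Unique-Games-hard \cite{GHMRC11}, and a recent preprint shows NP-hardness of every constant ratio for the equivalent vertex version \cite{Ope26}.

\paragraph{Tournaments.}
The problem is NP-hard in tournaments \cite{Alo06,CTY07}.
Additive error $\e n^2$ was achieved in \cite{AFK02,FK99}, and a constant ratio by Ailon, Charikar and Newman \cite{ACN08}.
Kenyon-Mathieu and Schudy \cite{KMS07} then gave a PTAS.
Their scheme allows weights, provided that $w(u,v)+w(v,u)$ lies between two positive constants for \emph{every} pair.
A multipartite tournament violates this condition inside its parts.
Giving the missing pairs weight $1/2$ in both directions does not help, since it can add $\Omega(n^2)$ to the optimum.

\paragraph{Bipartite and multipartite tournaments.}
Guo, H\"uffner and Moser \cite{GHM07} proved NP-hardness for bipartite tournaments.
As costs are integers below $n^2$, this rules out a fully polynomial scheme unless $\mathrm P=\mathrm{NP}$.
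Gupta \cite{Gup08} proposed a $4$-approximation.
Van Zuylen \cite{vZ11} showed that it is incorrect and gave a different $4$-approximation for bipartite tournaments.
To our knowledge, that ratio had not been improved.
Further work concerns kernels \cite{PPT11} and, for chain editing, hardness and subexponential parameterized algorithms \cite{DDLS15}.

\paragraph{Comparison with \cite{DL26}.}
DeHaan and Lee give a PTAS for arity-two maximum constraint satisfaction on interval graphs and on graphs of bounded rank-width.
We take two ideas from their paper.
The first is to give each vertex a power-of-two scale and a cell at that scale, so that vertices sharing both can be handled as twins at a loss proportional to the scale.
The second is to replace the labeling of a large set by the labeling of a constant-size sample, so that only a constant number of bits is guessed on each of $\mathcal O(\log n)$ levels.

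Their error is an $\e$-fraction of all edges, which may be far larger than $\opt$ in our problem, so we cannot use their theorems directly.
Our scales measure disagreement between orderings instead of degree, and they depend on the unknown optimum.

\paragraph{Other ideas that we use.}
Exhaustive sampling originates in \cite{AKK95}, and the Euclidean sampling estimate in Lemma~\ref{lem:list} is Maurey's empirical method \cite{Pis81}.
Comparing two orderings through their inversions and through single-vertex moves is standard for tournaments \cite{KMS07,KS10}.
Dynamic programming over a restricted family of prefixes appears in the exact algorithms of \cite{KS10,FP13}, where the family has subexponential size.

\subsection{Preliminaries}

\paragraph{Colors and weights.}
The \emph{color} $c(v)$ of a vertex is the index of its part.
Its \emph{neighbors} are the vertices of $N(v):=V\setminus V_{c(v)}$.
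The only facts about $w$ that the proof of Theorem~\ref{thm:structural} uses are that $w\ge0$, that $w(u,v)+w(v,u)=1$ for neighbors, and that $w(u,v)=0$ when $c(u)=c(v)$.
We put $A(u,v):=w(u,v)-w(v,u)$.
We write $[t]:=\{1,\dots,t\}$, with $[0]=\varnothing$, and assume $n\ge2$.
All norms are Euclidean.

\paragraph{The two orderings.}
Number the vertices $1,\dots,n$ in the order $\sigma$, and let $C:=\cost(\sigma)$.
The \emph{height} and the \emph{back-degree} of $v$ are
\[
h(v):=|[v]\cap N(v)|\qquad\text{and}\qquad b(v):=\sum_{u<v}w(v,u)+\sum_{u>v}w(u,v).
\]
For the analysis, fix an optimal ordering $\pi$.
Let $\pi(v)\in[n]$ be the position of $v$ in it, and let $P_t:=\{v:\pi(v)\le t\}$ for $0\le t\le n$.
Define
\[
D(v,t):=|(P_t\mathbin{\triangle}[v])\cap N(v)|\qquad\text{and}\qquad k(v):=D(v,\pi(v)).
\]
Thus $k(v)$ counts the neighbors that are \emph{inverted} with $v$, meaning that they lie on different sides of $v$ in $\sigma$ and in $\pi$.

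\begin{observation}\label{obs:sums}
We have $\sum_v b(v)=2C$ and $\sum_v k(v)\le 4C$.
\end{observation}
\begin{proof}
The first sum counts the cost of each pair twice.
An inverted pair contributes exactly $1$ to $\cost(\sigma)+\cost(\pi)\le 2C$, and it is counted twice in the second sum.
\end{proof}

\begin{observation}\label{obs:move}
For all $v$ and $t$, we have $k(v)\le D(v,t)+2b(v)$.
\end{observation}
\begin{proof}
Remove $v$ from $\pi$ and reinsert it so that its predecessors are $P_t\setminus\{v\}$.
Let $f(t)$ be the resulting cost of the pairs that contain $v$.
A neighbor that contributes $\beta$ to $b(v)$ contributes $1-\beta$ to $f(t)$ if it lies in $P_t\mathbin\triangle[v]$, and $\beta$ otherwise.
Hence $|f(t)-D(v,t)|\le b(v)$ for every $t$.
Optimality of $\pi$ gives $f(\pi(v))\le f(t)$, and the claim follows.
\end{proof}

\section{Overview of Our Techniques}

This section is informal, and the proofs do not depend on it.

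\subsection{Grouping Vertices by Scale}

\paragraph{Warmup: a single scale.}
Take a tournament in which $b(v)$ and $k(v)$ are about $s$ for every vertex, so that $C\approx ns$.
Cut $\sigma$ into blocks of $s$ vertices.
Each block stays inside a window of $\mathcal O(s)$ positions of $\pi$, so a prefix $P_t$ splits only $\mathcal O(1)$ blocks.
We can afford an error of $\eta s^2$ per block.
At that precision, it is enough to know which of a constant number of slots each vertex of the block occupies, and sampling shows that only a constant number of such assignments are essentially different.
A prefix is then specified by $t$ and a constant number of further bits.

\paragraph{What goes wrong with two parts?}
Suppose that $\sigma$ lists all of $X$ and then all of $Y$, and that there are few backward arcs.
A vertex can travel through its own part for free, so its position in $\sigma$ says little about its position in $\pi$.
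Near the boundary between the parts, $\pi$ may interleave vertices in a staircase shaped like a hyperbola, in which each of $\log n$ scales contributes equally to the saving.
In general $\sigma$ has many long runs of one color, and a vertex may have to choose between the two ends of its run.
We therefore measure distance by height wherever one color is frequent, and we treat all scales together.

\paragraph{Choosing the scales.}
We would like the scale of $v$ to be about $b(v)+k(v)$, since these numbers sum to $\mathcal O(C)$.
The algorithm does not know $k(v)$.
However, suppose that $u$ and $v$ have the same color, that their heights differ by less than $s$, and that $k(u)$ and $b(v)$ are below $s$.
Then $v$ could be moved next to $u$, so $k(v)=\mathcal O(s)$ by Observation~\ref{obs:move}.
One witness therefore serves a whole cell, and the unknown information is one bit per cell.
Colors that are locally rare share a common cell, for which three witnesses of different colors do the same job.

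\subsection{Describing a Prefix with Few Bits}

\paragraph{A constant number of bits per class.}
The vertices with the same scale and the same cell form a class.
An assignment of a class to slots induces a unary cost on every other vertex, namely the cost of each place that this vertex could take.
The slots of a constant-size sample determine these costs well enough.
So we can keep a constant-size list of assignments and replace the true assignment by a similar one from the list.
The replacement must not crowd vertices into the window of another class.
We prevent this by putting each slot at the position of a random original member.

\paragraph{A constant number of classes per scale.}
Given $t$ and the data of two exceptional colors, only $\mathcal O(1)$ cells of each scale are in doubt.
All vertices in the other classes are placed by comparing their height with a threshold.
Each prefix of the modified ordering therefore has a description of $\operatorname{poly}(1/\eta)\log n$ bits, and $\mathcal F$ is obtained by decoding all such strings.

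\section{Optimal Orderings Move Vertices Only Within Their Scale}\label{sec:scales}

In this section we partition $V$ into classes, bound their total scale, and show that $\pi$ keeps each class in a small window.

\subsection{Cells and Scales}

\paragraph{Intervals and leading colors.}
A \emph{scale} is one of $1,2,4,\dots,s_{\max}$, where $s_{\max}$ is the least power of two that is at least $2n$.
An \emph{$s$-interval} is a non-empty set of the form $\{js+1,\dots,(j+1)s\}\cap[n]$.
The \emph{flanks} of an $s$-interval $I$ are the $16s$ vertices just before $I$ and the $16s$ vertices just after it, or as many as exist.
The \emph{leading colors} of $I$ are the two most frequent colors occurring in $I$ (one, if only one occurs), together with the most frequent color of each non-empty flank.
Ties are broken by index.
A vertex is \emph{$s$-leading} if its color is a leading color of its $s$-interval.

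\paragraph{Cells.}
For each scale $s$, we partition $V$ into non-empty \emph{$s$-cells} of two kinds.
\begin{itemize}
\item A \emph{plain} cell consists of all $s$-leading vertices with a given color and a given value of $\lfloor h(v)/s\rfloor$.
\item A \emph{mixed} cell consists of all vertices of a given $s$-interval that are not $s$-leading.
\end{itemize}
The cells depend only on $\sigma$ and the colors.
The interval of a mixed cell contains at least three colors, so mixed cells have $s>1$.

\begin{definition}
A plain $s$-cell is \emph{calm} if it contains a vertex $u$ with $k(u)<s$.
A mixed $s$-cell with interval $I$ is \emph{calm} if
\begin{enumerate}
\item[(a)] $I$ contains three vertices $u$ of different colors with $k(u)<s$, and
\item[(b)] the two flanks of $I$ together contain fewer than $s$ vertices $u$ with $k(u)\ge s$.
\end{enumerate}
The \emph{scale $s_v$} of a vertex $v$ is the least scale $s$ such that $b(v)<s/2$ and the $s'$-cell of $v$ is calm for every scale $s'\ge s$.
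The \emph{class} of an $s$-cell $X$ is $\{v\in X:s_v=s\}$.
\end{definition}

The scale $s_{\max}$ satisfies these conditions for every vertex, so $s_v$ is well defined.
The non-empty classes partition $V$.
We call a class plain or mixed according to its cell.

\begin{lemma}\label{lem:mass}
We have $\sum_{v:\,s_v>1}s_v\le 552\,C$.
\end{lemma}
\begin{proof}
Let $n_s$ be the number of vertices $u$ with $k(u)\ge s$.
We first count the vertices in $s$-cells that are not calm.
Plain cells account for at most $n_s$ of them.
If a mixed cell violates (a), then the vertices of its interval $I$ with $k(u)<s$ have at most two colors.
They are no more numerous than the vertices of the two most frequent colors of $I$, so the number of $u\in I$ with $k(u)\ge s$ is at least the size of the cell.
Such cells account for at most $n_s$ vertices.
A mixed cell that violates (b) has at most $s$ vertices, and its flanks contain at least $s$ vertices counted by $n_s$.
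Every vertex lies in a flank of at most $32$ intervals, so such cells account for at most $32n_s$ vertices.
The total is at most $34n_s$.

If $s_v=2s>1$, then either $b(v)\ge s/2$ or the $s$-cell of $v$ is not calm.
The scales that are at most $k(v)$ sum to at most $2k(v)$.
By Observation~\ref{obs:sums},
\[
\sum_{v:\,s_v>1}s_v\le 4\sum_v b(v)+\sum_s 2s\cdot 34n_s\le 8C+136\sum_vk(v)\le 552\,C.\qedhere
\]
\end{proof}

\subsection{Bounding the Window of a Class}

\begin{lemma}\label{lem:window}
Let $Q$ be a class of scale $s$, and let $v,v'\in Q$.
\begin{enumerate}
\item[(i)] We have $k(v)\le 7(s-1)$.
\item[(ii)] If $Q$ is plain, then at most $7(s-1)$ vertices of $N(v)$ lie between $v$ and $v'$ in $\pi$.
\item[(iii)] If $Q$ is mixed, then $|\pi(v)-v|<25s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cell of $Q$ is calm and $2b(v)<s$.
Since $k$ and $D$ take integer values, Observation~\ref{obs:move} gives
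\begin{equation}\label{eq:move}
k(v)\le D(v,t)+s-1\qquad\text{for all }t.
\end{equation}

Suppose first that $Q$ is plain, and take $u$ in its cell with $k(u)\le s-1$.
Since $N(u)=N(v)$, we have $D(v,\pi(u))\le k(u)+|h(u)-h(v)|\le 2(s-1)$.
By \eqref{eq:move}, $k(v)\le3(s-1)$, and the same holds for $v'$.
This proves (i) for plain classes, and (ii) follows from
\[
|(P_{\pi(v)}\mathbin\triangle P_{\pi(v')})\cap N(v)|\le k(v)+|h(v)-h(v')|+k(v')\le7(s-1).
\]

Now suppose that $Q$ is mixed.
Take $u_1,u_2,u_3$ as in (a), numbered so that $\pi(u_1)<\pi(u_2)<\pi(u_3)$.
The set $Z_j:=(P_{\pi(u_j)}\mathbin\triangle[v])\cap N(u_j)$ has size at most $k(u_j)+|u_j-v|\le2(s-1)$.
Consider any $x\in P_{\pi(u_2)}\mathbin\triangle[v]$.
If $c(x)\ne c(u_2)$, then $x\in Z_2$.
Otherwise $x$ is a neighbor of both $u_1$ and $u_3$.
In that case $x\in Z_1$ if $x\in[v]$, and $x\in Z_3$ if $x\notin[v]$.
Hence $D(v,\pi(u_2))\le6(s-1)$, and \eqref{eq:move} gives (i).

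For (iii) we prove $\pi(v)<v+25s$; the lower bound is symmetric and uses the left flank.
If the right flank has fewer than $16s$ vertices, then $\pi(v)\le n<v+17s$.
Otherwise it contains at least $8s$ neighbors of $v$, because another color is at least as frequent there as $c(v)$.
By (i), at most $7(s-1)$ of these neighbors precede $v$ in $\pi$.
By (b), at most $s-1$ of them have $k\ge s$.
So there is a neighbor $x$ of $v$ with
\[
v<x<v+17s,\qquad \pi(x)>\pi(v),\qquad k(x)<s.
\]
A vertex of $P_{\pi(v)}\setminus[x]$ comes after $v$ and $x$ in $\sigma$, and before both in $\pi$.
It is a neighbor of at least one of them, as their colors differ.
Therefore $\pi(v)=|P_{\pi(v)}|\le x+k(v)+k(x)<v+25s$.
\end{proof}

\section{Polynomially Many Prefixes Suffice}

We now prove Theorem~\ref{thm:structural}.
We first modify $\pi$ at a small loss, and then encode the prefixes of the result.
Set
\[
L:=\lceil 3\cdot10^5/\eta\rceil\qquad\text{and}\qquad q:=441L^4.
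\]

\subsection{Short Lists of Labelings}

\paragraph{Bundles.}
A non-empty plain class forms one \emph{bundle}.
A mixed class of scale $s$ is cut, in the order $\sigma$, into at most $L$ bundles of size $\lceil s/L\rceil$, the last of which may be smaller.
Bundles inherit the scale and the kind of their class.
A bundle is \emph{large} if it has at least $q$ vertices.
There are no neighbors inside a plain bundle, and a vertex of a mixed bundle shares it with at most $s/L$ others.
So Lemma~\ref{lem:mass} gives the following.

\begin{observation}\label{obs:inner}
At most $552\,C/L$ pairs of neighbors lie in a common bundle.
\end{observation}

\paragraph{A vector for each vertex.}
Fix a large bundle $B$ of scale $s$.
For $u\notin B$, let $\rho_u:=1$ if $u<\min B$ and $\rho_u:=-1$ otherwise.
For $u\notin B$ and $v\in B$, define $R(u,v)$ by
\begin{equation}\label{eq:split}
A(u,v)=R(u,v)+\rho_u\bigl(1-\one[c(u)=c(v)]\bigr).
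\end{equation}
If $c(u)=c(v)$, then $R(u,v)=0$.
If $u$ is a neighbor of $v$ with $u<\min B$ or $u>\max B$, then $|R(u,v)|$ is twice the contribution of $u$ to $b(v)$.
At most $s-1$ neighbors of $v$ lie between $\min B$ and $\max B$, and $|R(u,v)|\le2$ always.
Hence $\sum_uR(u,v)^2\le4b(v)+4(s-1)\le6s$.

Let $e_v$ be the concatenation of three pieces: the vector $(R(u,v)/\sqrt s)_{u\notin B}$, the indicator vector of the color $c(v)$, and a single coordinate equal to $1$.
Then $\|e_v\|\le3$, and the inner products of these vectors are rational.
For a labeling $x:B\to[L]$, define
\[
\Phi(x):=\frac1{|B|}\Bigl(\sum_{v:\,x(v)=1}e_v,\ \dots,\ \sum_{v:\,x(v)=L}e_v\Bigr).
\]

\begin{lemma}\label{lem:list}
Given $B$ and $s$, one can compute deterministically, in time $n^{\mathcal O(q)}$, a list $\mathcal L_B$ of at most $2L^q$ labelings with the following property.
For every labeling $x$, some $x'\in\mathcal L_B$ has $\|\Phi(x)-\Phi(x')\|\le L^{-2}$.
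\end{lemma}
\begin{proof}
Put $\gamma:=3/\sqrt q$, so that $7\gamma=L^{-2}$.
Let $\phi(v,j)$ be the vector with $e_v$ in its $j$th block and zeros elsewhere.
Then $\Phi(x)$ is the average of $\phi(v,x(v))$ over $v\in B$.
For a sequence $S\in B^q$, let $\Phi_S(x)$ be the same average over the entries of $S$.
It depends only on the labels of the vertices in $S$, and for uniformly random $S$,
\begin{equation}\label{eq:sample}
\mathbb E\,\|\Phi_S(x)-\Phi(x)\|^2\le 9/q=\gamma^2.
\end{equation}

We first build a long list of candidates.
There are at most $(|B|L)^q\le n^{2q}$ possible values $z$ of $\Phi_S(x)$, and we enumerate them.
For each $z$, we minimize $\|\Phi(y)-z\|^2$ over fractional labelings $y$, which give each vertex a distribution on $[L]$ and to which $\Phi$ extends linearly.
This is a convex quadratic program, solvable in polynomial time \cite{KTK80}.
Rounding the vertices independently raises the objective by at most $9/|B|\le\gamma^2$ in expectation.
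The method of conditional expectations finds a labeling that does at least as well, and this is the candidate for $z$.

Given any $x$, by \eqref{eq:sample} some $z=\Phi_S(x)$ is within $\gamma$ of $\Phi(x)$.
Its candidate $x'$ satisfies $\|\Phi(x')-z\|^2\le2\gamma^2$, and so $\|\Phi(x')-\Phi(x)\|\le3\gamma$.

Let $\mathcal L_B$ be a greedily chosen maximal set of candidates whose images under $\Phi$ are pairwise more than $4\gamma$ apart.
Then every $\Phi(x)$ is within $7\gamma$ of the image of a listed labeling.
It remains to bound the size of the list.
By \eqref{eq:sample}, Markov's inequality and averaging, there is one sequence $S$ such that $\|\Phi_S(x)-\Phi(x)\|\le2\gamma$ for at least three quarters of all $x\in\mathcal L_B$.
No two of these labelings agree on $S$, since their images would then be within $4\gamma$.
Hence $\frac34|\mathcal L_B|\le L^q$.
\end{proof}

\subsection{Analysis of Loss}

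\paragraph{Modifying the optimum.}
We maintain a \emph{location} $\lambda(v)\in[n]$ for every vertex, starting from $\lambda=\pi$.
We process the large bundles one at a time, \emph{all plain bundles before all mixed ones}.
A bundle $B$ is processed as follows.
\begin{enumerate}
\item Cut $B$ into groups $G_1,\dots,G_L$ that are consecutive in the order $\pi$ and whose sizes differ by at most one.
Since $|B|\ge L$, each size lies between $|B|/(2L)$ and $2|B|/L$.
Choose $r_j\in G_j$ uniformly at random, and move all of $G_j$ to location $\pi(r_j)$.
\item View the groups as a labeling, and let $G'_1,\dots,G'_L$ be the groups of the listed labeling that Lemma~\ref{lem:list} provides for it.
Move all of $G'_j$ to location $\pi(r_j)$.
\end{enumerate}
At all times $\lambda(B)\subseteq\pi(B)$ for every bundle $B$, so vertices of different bundles have different locations.
The \emph{outer cost} of $\lambda$ is the sum of $w(v,u)$ over the pairs in different bundles with $\lambda(u)<\lambda(v)$.
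Initially it is at most $\opt$.

Write $z_j:=\one_{G_j}-\one_{G'_j}$.
The choice of the groups $G'_j$ gives
\begin{equation}\label{eq:close}
\Bigl\|\sum_{v\in B}z_j(v)e_v\Bigr\|\le |B|/L^2\qquad\text{for every }j.
\end{equation}
Let $U_B$ be the set of vertices $u\notin B$ that have a neighbor in $B$ and satisfy $\min\pi(B)<\lambda(u)<\max\pi(B)$ at the moment when $B$ is processed.

\begin{lemma}\label{lem:step}
Processing a bundle $B$ of scale $s$ raises the outer cost by at most $|B|\,(s+5|U_B|)/L$.
If $U_B=\varnothing$, the outer cost does not change.
\end{lemma}
\begin{proof}
The pairs that involve $B$ contribute
\[
\sum_{u\notin B}\sum_{v\in B}\Bigl(w(u,v)-A(u,v)\,\one[\lambda(u)<\lambda(v)]\Bigr)
\]
to the outer cost.
A vertex $u\notin B\cup U_B$ either has no neighbor in $B$ or stays on one side of all of $B$, so its terms do not change.

Consider the first step.
For $u\in U_B$, at most one group $G_j$ has members on both sides of $\lambda(u)$, and only the members of that group can change sides.
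So this step costs at most $2|B||U_B|/L$.

The second step costs at most $\sum_{j}\sum_{u\in U_B}\bigl|\sum_{v\in B}A(u,v)z_j(v)\bigr|$.
By \eqref{eq:split},
\[
\Bigl|\sum_vA(u,v)z_j(v)\Bigr|\le\Bigl|\sum_vR(u,v)z_j(v)\Bigr|+\Bigl|\sum_vz_j(v)\Bigr|+\Bigl|\sum_{v:\,c(v)=c(u)}z_j(v)\Bigr|.
\]
The last two sums are coordinates of the vector in \eqref{eq:close}, so each has absolute value at most $|B|/L^2$.
By \eqref{eq:close} and Cauchy--Schwarz, the first term, summed over $u\in U_B$, is at most $\sqrt{s|U_B|}\,|B|/L^2$.
Summing over the $L$ groups, the second step costs at most
\[
\frac{|B|}{L}\Bigl(\sqrt{s|U_B|}+2|U_B|\Bigr)\le\frac{|B|}L\bigl(s+3|U_B|\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:crowd}
Let $B$ be a large bundle of scale $s$.
Then $\mathbb E|U_B|\le14(s-1)$ if $B$ is plain, and $\mathbb E|U_B|\le102s$ if $B$ is mixed.
\end{lemma}
\begin{proof}
Let $W$ be the set of integers strictly between $\min\pi(B)$ and $\max\pi(B)$.
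Consider a bundle $B'$ that was processed earlier, with groups $G_j$ and $G'_j$.
The last coordinate in \eqref{eq:close} shows that $|G'_j|\le|G_j|+|B'|/L^2\le2|G_j|$.
So the expected number of vertices of $B'$ located in $W$ is
\[
\sum_j|G'_j|\,\frac{|\pi(G_j)\cap W|}{|G_j|}\le2\,|\pi(B')\cap W|.
\]
All vertices outside processed bundles are still at their positions in $\pi$.

If $B$ is plain, then each earlier bundle has a single color.
Hence $\mathbb E|U_B|$ is at most twice the number of neighbors of $B$ that $\pi$ places in $W$, and Lemma~\ref{lem:window}(ii) applies.
If $B$ is mixed, then $\mathbb E|U_B|\le2|W|$, and $|W|\le51s$ by Lemma~\ref{lem:window}(iii).
\end{proof}

\begin{corollary}\label{cor:loss}
For some outcome of the random choices, the final sets $F_t:=\{v:\lambda(v)\le t\}$, for $0\le t\le n$, form a chain that describes an ordering of cost at most $\opt+\eta C$.
\end{corollary}
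\begin{proof}
A large bundle of scale $1$ is plain and has $U_B=\varnothing$ by Lemma~\ref{lem:crowd}, so it costs nothing.
By Lemmas~\ref{lem:step} and~\ref{lem:crowd}, a large bundle of scale $s>1$ costs at most $511\,s|B|/L$ in expectation.
By Lemma~\ref{lem:mass}, the final outer cost is at most $\opt+511\cdot552\,C/L$ in expectation.
Observation~\ref{obs:inner} bounds the cost of the remaining pairs, however they are ordered.
The expected total is at most $\opt+512\cdot552\,C/L\le\opt+\eta C$.
\end{proof}

\subsection{Encoding a Prefix}

Fix an outcome as in Corollary~\ref{cor:loss}, and fix $t\in\{0,\dots,n\}$.
A class is \emph{split} if it has vertices both inside and outside $P_t$.
Since $\lambda(Q)\subseteq\pi(Q)$ for every class $Q$, the sets $F_t$ and $P_t$ agree on every class that is not split.

\paragraph{One threshold per color.}
The next lemma is the reason that the number of parts does not affect the running time.

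\begin{lemma}\label{lem:threshold}
There is a set of at most two \emph{exceptional} colors with the following property.
Put $\theta_i:=|P_t\setminus V_i|$ if $i$ is exceptional, and $\theta_i:=|[t]\setminus V_i|$ otherwise.
Then every vertex $v$ with $|h(v)-\theta_{c(v)}|>21s_v$ lies in $P_t$ if and only if $h(v)<\theta_{c(v)}$.
\end{lemma}
\begin{proof}
Let $g_i:=|[t]\setminus V_i|$.
Call $v$ \emph{stray} if $v\in P_t\mathbin\triangle[t]$ and $|h(v)-g_{c(v)}|>21s_v$.
We claim that all stray vertices in $[t]\setminus P_t$ have the same color.
Suppose that two of them, $v$ and $v'$, have different colors and that $s_v\ge s_{v'}$.
Every vertex of $P_t\setminus[t]$ is a neighbor of at least one of them and is inverted with it.
Since $|P_t|=t$,
\[
|[t]\setminus P_t|=|P_t\setminus[t]|\le k(v)+k(v').
\]
The difference $g_{c(v)}-h(v)$ counts the neighbors $u$ of $v$ with $v<u\le t$.
Each of these either lies in $[t]\setminus P_t$ or is inverted with $v$.
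By Lemma~\ref{lem:window}(i), the difference is at most $2k(v)+k(v')\le21s_v$, a contradiction.
Symmetrically, all stray vertices in $P_t\setminus[t]$ have the same color.
We declare the colors of the stray vertices exceptional.

Let $v$ have color $i$ and satisfy $|h(v)-\theta_i|>21s_v$.
If $i$ is not exceptional, then $v$ is not stray.
So $v\in P_t$ exactly when $v\le t$, and since $h(v)\neq g_i$, this holds exactly when $h(v)<g_i=\theta_i$.
If $i$ is exceptional, note that $|P_{\pi(v)}\setminus V_i|$ differs from $h(v)$ by at most $k(v)\le7s_v$.
So it is strictly smaller than $|P_t\setminus V_i|$ if $h(v)<\theta_i$, and strictly larger otherwise.
These two cases give $\pi(v)<t$ and $\pi(v)>t$, respectively.
\end{proof}

Define
\[
d(v):=\min\bigl\{|v-t|,\ |h(v)-\theta_{c(v)}|\bigr\}.
\]
A vertex $v$ is \emph{doubtful} if $d(v)\le26s_v$.
An $s$-cell is \emph{near} if it contains a vertex $v$ with $d(v)\le52s$.

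\begin{lemma}\label{lem:far}
If $v$ is not doubtful, then its class is not split, and $v\in F_t$ if and only if $h(v)<\theta_{c(v)}$.
\end{lemma}
\begin{proof}
Let $s=s_v$.
If the class of $v$ is plain, then the heights of all its vertices are on the same side of $\theta_{c(v)}$, at distance more than $25s$.
By Lemma~\ref{lem:threshold}, the class is not split.
If the class is mixed, then all its vertices are on the same side of $t$, at distance more than $25s$.
By Lemma~\ref{lem:window}(iii), it is not split.
In both cases $v\in F_t$ if and only if $v\in P_t$, and Lemma~\ref{lem:threshold} applies to $v$.
\end{proof}

\begin{lemma}\label{lem:near}
For each scale $s$, the number of near $s$-cells is bounded by an absolute constant.
\end{lemma}
\begin{proof}
An $s$-interval has at most four leading colors, and the heights of its vertices of one color differ by less than $s$.
So it meets at most eight plain cells and one mixed cell.
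The vertices with $|v-t|\le156s$ therefore meet $\mathcal O(1)$ cells.

Any other vertex with $d(v)\le52s$ has $|h(v)-\theta_{c(v)}|\le52s$.
If its color is not exceptional, then at most $52s$ vertices of $[v]\mathbin\triangle[t]$ have a different color.
Its color then has a strict majority among the first $156s$ vertices after $[t]$ or among the last $156s$ vertices of $[t]$.
So the remaining vertices have at most four colors in total.

Fix one of these colors $i$.
The heights in question lie in a range of length $104s$, so they meet $\mathcal O(1)$ plain cells.
Suppose that these vertices meet the mixed cells of the intervals $I_1,\dots,I_r$, listed from left to right.
Each of $I_2,\dots,I_{r-1}$ has $s$ vertices, and at least half of them have a color other than $i$, because $i$ is not leading there.
So $(r-2)s/2\le104s$, and $r\le210$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structural}]
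We encode $F_t$ by the following data.
\begin{enumerate}
\item The number $t$, the exceptional colors, and their thresholds.
\item For each near cell, whether it is calm, and whether its class is inside $P_t$, outside $P_t$, or split.
\item For each bundle $B$ of each split class, the set $B\cap F_t$.
If $B$ is not large, this takes at most $q$ bits.
If $B$ is large, the set is $G'_1\cup\dots\cup G'_j$ for some $0\le j\le L$, and we record $j$ and an index into $\mathcal L_B$.
\end{enumerate}
By Lemma~\ref{lem:far}, all vertices of a split class are doubtful, so its cell is near.
By Lemma~\ref{lem:near}, there are $\mathcal O(\log n)$ near cells in all.
A class has at most $L$ bundles, and each needs $\mathcal O(q\log L)$ bits.
So the encoding has $\mathcal O(L^5\log L\cdot\log n)$ bits.

We now decode it using only the instance and $\sigma$.
The first item determines all thresholds, the function $d$, and the near cells.
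Take a vertex $v$ and a scale $s$ with $d(v)\le26s$.
Whether $s_v=s$ is determined by $b(v)$ and by the calmness of the cells of $v$ at the scales $s'\ge s/2$.
All of these cells are near, since $d(v)\le52s'$.
So the second item identifies the doubtful vertices and their scales.

A vertex that is not doubtful is placed by Lemma~\ref{lem:far}.
A doubtful vertex whose class is not split is placed by the second item.
A split class consists of doubtful vertices, so the decoder knows all of it.
The decoder computes its bundles and their lists, and then reads the third item.
This recovers $F_t$ in time $n^{\mathcal O(q)}$.

Run the decoder on all strings up to the length bound, discard those on which it fails, and let $\mathcal F$ consist of the outputs.
This takes time $n^{\mathcal O(L^5\log L)}=n^{\mathcal O(\eta^{-5}\log\eta^{-1})}$.
The family contains every $F_t$, so Corollary~\ref{cor:loss} completes the proof.
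\end{proof}

\subsection{Extension to Weighted Instances}

Suppose that the weights are non-negative rationals that vanish inside the parts and satisfy the \emph{probability constraints} $w(u,v)+w(v,u)=1$ between parts.
The proof of Theorem~\ref{thm:structural} was written for such weights, and its running time gains only a factor polynomial in their bit length.
Let $w_{\min}$ be the smallest positive weight.
Every ordering has cost either $0$ or at least $w_{\min}$.
After $\mathcal O(\log(n/w_{\min}))$ rounds of improvement, the cost is at most $(1+2\eta)\opt+\eta w_{\min}$, and the proof of Theorem~\ref{thm:main} ends as before.

A \emph{semicomplete multipartite digraph} may have arcs in both directions between two vertices of different parts.
Give each such pair weight $1/2$ in both directions.
This lowers the cost of every ordering by the same non-negative amount, so a $(1+\e)$-approximation for the weighted instance is also one for the digraph.

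\begin{corollary}
\fas has a deterministic PTAS in multipartite tournaments weighted under probability constraints, and in semicomplete multipartite digraphs.
\end{corollary}

\section{AI Disclosure}

The proofs and the text of this paper were produced by an AI system, Claude, with \cite{DL26} as the starting point.
They have not been checked by a human referee or by a proof assistant.

\end{document}
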